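# A short proof of the strong conciseness of coprime commutators

Claude

*Autonomous unpublished manuscript*

**Abstract.** De las Heras, Pintonello and Shumyatsky proved that if a profinite group has fewer than $2^{\aleph_0}$ values of a coprime commutator $\gamma_m^*$ or $\delta_k^*$, then the corresponding term of its lower Fitting series is finite. We give a short proof that treats both families at once. It rests on a new compactness property, valid in every profinite group: if an ascending sequence of closed normal subgroups covers the values, then one of its members contains that term of the lower Fitting series.

## 1. Introduction

Throughout, $G$ is a profinite group, subgroups are closed and homomorphisms are continuous. A *power* of $x\in G$ is any element of the procyclic group $\langle x\rangle$. Orders are supernatural numbers, and $[x,y]=x^{-1}y^{-1}xy$.

The following definitions are due to Shumyatsky [10]. Every element of $G$ is a $\gamma_1^*$-value and a $\delta_0^*$-value.

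- For $m\ge2$, a *$\gamma_m^*$-value* is an element $[x,y]$, where $x$ is a power of a $\gamma_{m-1}^*$-value, $y\in G$ and $(|x|,|y|)=1$.
- For $k\ge1$, a *$\delta_k^*$-value* is an element $[x,y]$, where $x$ and $y$ are powers of $\delta_{k-1}^*$-values and $(|x|,|y|)=1$.

The letter $w$ always stands for some $\gamma_m^*$ or $\delta_k^*$, and $G_w$ is the set of $w$-values in $G$. We say that $\delta_k^*$ has *level* $k$, that $\gamma_1^*$ has level $0$, and that $\gamma_m^*$ has level $1$ for $m\ge2$.

The lower Fitting series is defined by $D_0(G)=G$ and $D_{k+1}(G)=\gamma_\infty(D_k(G))$, where $\gamma_\infty$ is the pronilpotent residual. Thus $D_k(G)$ is the smallest normal subgroup whose quotient is prosoluble of Fitting height at most $k$.

**Theorem A** (de las Heras, Pintonello and Shumyatsky [5]). *Let $w$ have level $k$. Then $|G_w|<2^{\aleph_0}$ if and only if $D_k(G)$ is finite.*

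This contains both main theorems of [5]:

- $G$ is finite-by-pronilpotent if and only if $|G_{\gamma_m^*}|<2^{\aleph_0}$ for some $m$.
- $G$ is finite-by-(prosoluble of Fitting height at most $k$) if and only if $|G_{\delta_k^*}|<2^{\aleph_0}$.

### Previous work

Shumyatsky [10] showed that $G_w$ generates $D_k(G)$ when $G$ is finite. Acciarri, Shumyatsky and Thillaisundaram [2] then bounded $|D_k(G)|$ in terms of $|G_w|$. Strong conciseness was introduced by Detomi, Klopsch and Shumyatsky [3], and the case $w=\gamma_2^*$ of Theorem A is due to Detomi, Morigi and Shumyatsky [4]. That case is an input to recent work of Acciarri and Shumyatsky [1] on coverings by procyclic subgroups.

To my knowledge, the only proof of Theorem A in general is the one in [5]. For $\delta_k^*$, it first treats groups of Fitting height $k+1$ by writing them as products of system normalisers. Iterated commutators of these subgroups are controlled by seven lemmas, with nested inductions involving cosets, sets of variables and sets of primes [5, §3.2]. A separate argument, adapted from [4], handles $\gamma_m^*$. Arbitrary groups are then reached through the upper Fitting series and a further induction.

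### What is new

We deduce Theorem A from the following result, which has no cardinality hypothesis.

**Theorem B.** *Let $w$ have level $k$, and let $N_1\le N_2\le\cdots$ be normal subgroups of $G$ with $G_w\subseteq\bigcup_iN_i$. Then $D_k(G)\le N_n$ for some $n$.*

Theorem B and the resulting proof of Theorem A are the contributions of this paper. The simplification comes from the fact that Theorem B can be proved by direct induction on $k$: one replaces $N_i$ by the preimage of the Fitting subgroup of $G/N_i$. The induction step only involves a single element acting on an abelian group. This removes the need for Sylow bases, system normalisers and the commutator calculus of [5, §3.2].

We assume no earlier result on coprime commutators. Even the equality $\langle G_w\rangle=D_k(G)$ follows from Theorem B, applied to a constant sequence. Apart from textbook facts, we use only Thompson's list of minimal simple groups [11], on which [5] and [10] also depend. For $\gamma_m^*$ even that list is unnecessary.

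Several ingredients are borrowed ideas, although we prove them here. Lemma 1 is essentially contained in [5, §2]. Lemma 2 and the inspection of minimal simple groups follow [10, §2]. Disjoint sets of primes, products of simple groups and Schur's theorem are used in this context in [4, 5]. Baire's theorem is applied to subgroups consisting of coprime commutators in [1].

## 2. Preliminaries

For a set of primes $\pi$, an abelian profinite group decomposes as $A=A_\pi\times A_{\pi'}$. Applied to $\langle x\rangle$, this gives $x=x_\pi x_{\pi'}$, where both factors are powers of $x$. These decompositions and the subgroups $D_k(G)$ are preserved by epimorphisms.

The Fitting subgroup $F(G)$ is the largest pronilpotent normal subgroup of $G$. An element lies in $F(G)$ exactly when its image in each finite quotient lies in the Fitting subgroup of that quotient. See [8, 9] for background.

We use Baire's category theorem in two forms.

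**(B1)** *A subgroup of at most countable index in a profinite group is open. In particular, a countable profinite group is finite.*

**(B2)** *A profinite group that is the union of an ascending sequence of subgroups equals one of them.*

In (B1), some coset has an interior point. In (B2), some member of the sequence has an interior point, so all later members are open and compactness applies.

**Lemma 1.** *Let $w$ have level $k$.*

*(a) $G_w$ is a closed, conjugation-invariant subset of $D_k(G)$, and $H_w\subseteq G_w$ whenever $H\le G$.*

*(b) Every epimorphism $G\to\bar G$ maps $G_w$ onto $\bar G_w$.*

*Proof.* We follow the recursive definition of $w$. Everything is clear at level $0$, and it is immediate that homomorphisms send $w$-values to $w$-values.

(a) If $X$ is closed, then so is the set of powers of its elements, being a continuous image of $X\times\widehat{\mathbb Z}$. The set of pairs of coprime orders is closed, because coprimality can be tested in finite quotients. So, inductively, $G_w$ is the image of a compact set under the commutator map.

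Elements of coprime orders commute in a pronilpotent group. Hence $[x,y]\in D_{j+1}(G)$ whenever $x,y\in D_j(G)$ have coprime orders. This gives $G_w\subseteq D_k(G)$.

(b) Let $[\bar x,\bar y]$ be a $w$-value, written as in the definition. By induction, $\bar x$ and $\bar y$ have preimages $x$ and $y$ that are powers of values of the required kinds. Let $\pi$ be the set of primes dividing $|\bar x|$. Then $[x_\pi,y_{\pi'}]$ is a $w$-value mapping to $[\bar x,\bar y]$. ∎

**Lemma 2.** *Let $w$ have level $k\ge1$, and let $y$ be a power of a $\delta_{k-1}^*$-value. Suppose that $y$ normalises an abelian subgroup $V$ with $(|V|,|y|)=1$. Then $[V,y]=\{[v,y]:v\in V\}$ is a subgroup contained in $G_w$.*

*Proof.* The map $v\mapsto[v,y]$ is an endomorphism of $V$, so its image $B$ is a subgroup. The standard identity $[V,y,y]=[V,y]$ for coprime action shows that every element of $B$ has the form $[b,y]$ with $b\in B$. Induction on $m$ now gives $B\subseteq G_{\gamma_m^*}$ for all $m$.

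The sets $G_{\delta_j^*}$ decrease with $j$, by induction from $G_{\delta_1^*}\subseteq G_{\delta_0^*}$. So $y$ is a power of a $\delta_j^*$-value for every $j<k$. The same argument therefore gives $B\subseteq G_{\delta_j^*}$ successively for $j=0,\dots,k$. ∎

**Lemma 3.** *Suppose that $k\ge1$, that $A=D_k(G)$ is abelian, and that $x\in D_{k-1}(G)$. If $[A_q,x_p]=1$ for all primes $p\ne q$, then $x\in F(G)$.*

*Proof.* We may assume that $G$ is finite. For each prime $p$, the group $A\langle x_p\rangle=A_{p'}\times A_p\langle x_p\rangle$ is nilpotent. It is subnormal in $G$, because $D_{k-1}(G)/A$ is nilpotent. Hence it lies in $F(G)$, and so $x=\prod_px_p\in F(G)$. ∎

**Lemma 4.** *Let $(p_i,q_i)$ be an infinite sequence of pairs of primes with $p_i\ne q_i$. There is a set of primes $\pi$ such that, for infinitely many $i$, we have $p_i\in\pi$ and $q_i\notin\pi$.*

*Proof.* If some prime $p$ occurs infinitely often as $p_i$, take $\pi=\{p\}$. If some prime $q$ occurs infinitely often as $q_i$, take $\pi=\{q\}'$. Otherwise there is a subsequence along which the sets $\{p_i,q_i\}$ are pairwise disjoint. Let $\pi$ consist of the $p_i$ in that subsequence. ∎

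## 3. Products of simple groups

The next lemma is used only to reduce Theorem B to prosoluble groups.

**Lemma 5.** *Let $w$ have level $k\ge1$, and let $S_1,S_2,\dots$ be nonabelian finite simple groups. Then the Cartesian product $\prod_iS_i$ has a $w$-value with infinitely many nontrivial coordinates.*

*Proof.* For elements $a,b$ of a finite group, write $a\to b$ if they have distinct prime orders $p,q$, respectively, and $b\in[V,a]$ for some abelian $q$-subgroup $V$ normalised by $a$. The condition $b\in[V,a]$ holds whenever $b\in V$ and $C_V(a)=1$. For example, $t\to h$ if an involution $t$ inverts an element $h$ of odd prime order.

A *minimal simple group* is a nonabelian finite simple group whose proper subgroups are soluble. We claim that every such group $T$ contains arbitrarily long sequences $a_0\to a_1\to\cdots$.

By Thompson [11, Corollary 1], $T$ is among the groups in the three cases below. Each of these groups has a single conjugacy class of involutions. So it suffices to find a nonempty sequence of arrows from an involution $t$ to an involution $t'$, since conjugates of that sequence can be concatenated. The facts used about $\mathrm{PSL}_2(q)$ and $\mathrm{Sz}(q)$ are classical; see [6, II.8] and [7, XI.3].

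1. *$T=\mathrm{PSL}_2(2^r)$ with $r$ prime, or $T=\mathrm{Sz}(2^r)$ with $r$ an odd prime.* A Borel subgroup is a Frobenius group $UH$, where $U$ is a Sylow $2$-subgroup. The complement $H$ is cyclic of order $2^r-1$ and is inverted by an involution $t$. For $h\in H$ of prime order and an involution $t'\in Z(U)$, we have $t\to h\to t'$.

2. *$T=\mathrm{PSL}_2(3^r)$ with $r$ an odd prime.* A Borel subgroup is a Frobenius group $UH$, where $U$ is an elementary abelian Sylow $3$-subgroup. The complement $H$ is cyclic of odd order $(3^r-1)/2$ and is inverted by an involution $t$. Choose $h\in H$ of prime order, and $1\ne u\in U$ lying in a subgroup $\mathrm{PSL}_2(3)\cong\mathrm{Alt}(4)$. For an involution $t'$ of that subgroup, we have $t\to h\to u\to t'$.

3. *$T=\mathrm{PSL}_2(p)$ with $p\ge5$ prime, or $T=\mathrm{PSL}_3(3)$.* There is a subgroup $\mathrm{Alt}(4)$ containing an element $u$ of order $3$ that is inverted by an involution $t\in T$. Indeed, $\mathrm{PSL}_2(p)$ contains $\mathrm{Alt}(4)$ and each of its $p'$-elements is inverted by an involution, while the monomial matrices in $\mathrm{SL}_3(3)=\mathrm{PSL}_3(3)$ form a subgroup $\mathrm{Sym}(4)$. For an involution $t'\in\mathrm{Alt}(4)$, we have $t\to u\to t'$.

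This proves the claim.

Now let $T_i=H_i/K_i$ be a nonsoluble section of $S_i$ of least order. It is a minimal simple group. Choose a sequence $a_{i,0}\to\cdots\to a_{i,k}$ in $T_i$, with corresponding abelian subgroups $V_{i,1},\dots,V_{i,k}$.

Applying Lemma 4 successively $k$ times, we obtain an infinite set $I$ and sets of primes $\pi_1,\dots,\pi_k$ with the following property: for all $i\in I$ and $1\le j\le k$, the element $a_{i,j-1}$ is a $\pi_j$-element and $V_{i,j}$ is a $\pi_j'$-group. In $\prod_{i\in I}T_i$ put
$$a_j=(a_{i,j})_{i\in I},\qquad V_j=\prod_{i\in I}V_{i,j}.$$
Then $a_{j-1}$ normalises $V_j$, their orders are coprime, and $a_j\in[V_j,a_{j-1}]$. By Lemma 2 and induction, $a_j$ is a $\delta_j^*$-value for every $j$, and $a_k$ is a $w$-value.

All coordinates of $a_k$ are nontrivial. By Lemma 1, it lifts to a $w$-value of $\prod_{i\in I}H_i\le\prod_iS_i$, which has the required property. ∎

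**Remark.** At level $1$ only one arrow is needed, and Thompson's theorem can be avoided. Take for $T_i$ a non-nilpotent section of $S_i$ of least order. By Schmidt's theorem on minimal non-nilpotent groups [9, 9.1.9], we have $T_i=V\rtimes\langle a\rangle$, where $V$ is a $q$-group, $a$ is a $p$-element and $p\ne q$. Minimality forces $\Phi(V)=1$ and $a^p=1$. Thus $a\to b$ for any $1\ne b\in[V,a]$.

## 4. Proof of Theorem B

We use induction on the level $k$. The case $k=0$ is (B2). Let $k\ge1$, and suppose for a contradiction that $D_k(G)\not\le N_i$ for all $i$. By Lemma 1(b), we may factor out any normal subgroup $K$ such that $D_k(G)\not\le N_iK$ for all $i$.

**Step 1: we may assume that $G$ is prosoluble.** Let $P$ be the smallest normal subgroup of $G$ with prosoluble quotient. Then $P=P'$. It suffices to show that $P\le N_i$ for some $i$, since we can then factor out $P$.

Suppose not. For each $i$, choose a maximal proper open normal subgroup $L_i$ of $P$ containing $P\cap N_i$. The groups $S_i=P/L_i$ are nonabelian simple, and each $w$-value of $P$ lies in $L_i$ for all large $i$. After passing to a subsequence, the $L_i$ are either all equal or pairwise distinct.

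If they are all equal, then by Lemma 1(b) the groups $S_i$ have no nontrivial $w$-values, and hence neither does $\prod_iS_i$.

If they are distinct, then the natural map $P\to\prod_iS_i$ is onto. Indeed, its image is closed, and it projects onto every finite subproduct because the $S_i$ are nonabelian simple and the kernels $L_i$ are distinct. By Lemma 1(b), every $w$-value of $\prod_iS_i$ then has only finitely many nontrivial coordinates.

Both cases contradict Lemma 5.

**Step 2: we may assume that $A=D_k(G)$ is abelian.** If $A\le N_iA'$, then $AN_i/N_i$ is perfect and prosoluble, hence trivial. This is contrary to our assumption, so we may factor out $A'$.

**Step 3: the induction.** Define $M_i$ by
$$M_i/N_i=F(G/N_i).$$
Epimorphic images of pronilpotent normal subgroups are pronilpotent and normal, so $M_1\le M_2\le\cdots$. We claim that the $M_i$ cover the $\delta_{k-1}^*$-values of $G$.

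Suppose that a $\delta_{k-1}^*$-value $x$ lies in no $M_i$. Lemma 3, applied in $G/N_i$, gives primes $p_i\ne q_i$ such that
$$[A_{q_i},x_{p_i}]\not\le N_i. \tag{1}$$
Choose $\pi$ as in Lemma 4. By Lemma 2, the subgroup $[A_{\pi'},x_\pi]$ consists of $w$-values, so it is covered by the $N_i$. By (B2), it lies in a single $N_n$. Thus $x_\pi$, and therefore every power of $x_\pi$, centralises $A_{\pi'}$ modulo $N_n$. This contradicts (1) for any $i\ge n$ with $p_i\in\pi$ and $q_i\notin\pi$. The claim follows.

By the induction hypothesis, $D_{k-1}(G)\le M_j$ for some $j$. So the image of $D_{k-1}(G)$ in $G/N_j$ is pronilpotent, which means that $D_k(G)\le N_j$. This contradiction completes the proof. ∎

## 5. Proof of Theorem A

If $D_k(G)$ is finite, then so is $G_w$, by Lemma 1(a). Conversely, let $|G_w|<2^{\aleph_0}$ and suppose that $A=D_k(G)$ is infinite. By Lemma 1(b), we may replace $G$ by any quotient in which the image of $A$ is infinite.

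**Step 1: we may assume that $G_w$ is countable.** Choose open normal subgroups $U_n$ with $|AU_n/U_n|\ge n$, and factor out $\bigcap_nU_n$. Now $G$ is metrisable. By the Cantor–Bendixson theorem, a closed subset of a compact metric space is either countable or of cardinality $2^{\aleph_0}$. Hence $G_w=\{g_1,g_2,\dots\}$, with repetitions allowed. If $k=0$, then $A=G=G_w$ is finite by (B1). So $k\ge1$.

**Step 2: we may assume that $A$ is abelian and $C=C_G(A)$ is open.** Each $g_i$ has only countably many conjugates. By (B1), its centraliser is open, and so it has finitely many conjugates. Let $N_i$ be the normal closure of $\{g_1,\dots,g_i\}$. Then $N_i\le A$, and Theorem B gives $A=N_n$ for some $n$.

Thus $A$ is topologically generated by finitely many elements with open centralisers, and $C_G(A)$ is open. In particular, $Z(A)$ has finite index in $A$. By Schur's theorem [9, 10.1.4], $A'$ is finite, and we factor it out.

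**Step 3: conclusion.** Consider the subgroups
$$[A_{p'},x_p],\qquad x\in G_{\delta_{k-1}^*},\quad p\text{ prime}.$$
Each lies in $G_w$ by Lemma 2, and is therefore finite by (B1).

There are only finitely many such subgroups. Indeed, $[A_{p'},x_p]$ is trivial if $x_p\in C$. Otherwise $x_pC$ is a nontrivial $p$-element of the finite group $G/C$, and this element determines both $p$ and the subgroup.

Since $A$ is abelian and $G$ permutes these subgroups by conjugation, their product $B$ is a finite normal subgroup of $G$. By Lemmas 1 and 3, every $\delta_{k-1}^*$-value of $G/B$ lies in $F(G/B)$. Theorem B, applied to the constant sequence $F(G/B)$, shows that $D_{k-1}(G/B)$ is pronilpotent. Hence $D_k(G/B)=1$, so $A\le B$ is finite. This contradiction proves Theorem A. ∎
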